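\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Sharp inequalities for harmonic extensions on symmetric spaces]{Sharp Carleman and Hang--Wang--Yan inequalities\\ on symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the sharp Carleman inequality for harmonic extensions on every Riemannian symmetric space of noncompact type, in any rank, for each of its boundaries and for every convex functional. For exponentials, the deficit is comparable to the truncated relative entropy from the set of optimizers. We also find the $L^p\to L^q$ norm of the Poisson transform, with an optimal remainder, for all $2\leq p<q$ in rank one and for large $q$ in higher rank.
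\end{abstract}

\maketitle

\section{Introduction and main results}

This paper addresses two questions. The inequalities of Carleman \cite{Ca} and of Hang, Wang, and Yan \cite{HWY1,HWY2} bound a harmonic function in terms of its boundary values, and both are invariant under the M\"obius group. The first question is whether sharp inequalities of this kind exist for every semisimple Lie group. The known proofs rely on reflections or on the isoperimetric property of geodesic balls, and neither is available in higher rank. We show that Carleman's inequality nevertheless holds in sharp form on every symmetric space of noncompact type. The second question concerns stability. Frank, Peteranderl, and Read \cite{FPR} proved a quantitative Hang--Wang--Yan (HWY) inequality with the exponents that Figalli and Zhang \cite{FZ} had found for the Sobolev inequality, and they suggested that these exponents are universal. We obtain them on every symmetric space and trace them back to a single quantity, the maximum of the extension.

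\subsection{The Carleman inequality and its stability}
Let $G$ be a connected semisimple Lie group with finite center and without compact factors, and let $K$ be a maximal compact subgroup. We equip $X=G/K$ with the metric given by the Killing form, and we write $o=eK$ for the origin and $\mathrm dx$ for the volume element.

\subsubsection*{Harmonic extension to a symmetric space}
By a \emph{boundary} of $X$ we mean a flag manifold $\F=G/Q$, where $Q$ is a parabolic subgroup that contains no simple factor of $G$. If $Q$ is minimal, $\F$ is the \emph{Furstenberg boundary}. For $x\in X$, let $\mu_x$ be the unique probability measure on $\F$ that is invariant under the stabilizer of $x$, and let $\mu\coloneqq\mu_o$. The Poisson kernel and the harmonic extension of $f\in L^1(\F)$ are
\[
P_x(\xi)\coloneqq\frac{\mathrm d\mu_x}{\mathrm d\mu}(\xi)\qquad\text{and}\qquad (Hf)(x)\coloneqq\int_\F P_x\,f\dd\mu\,.
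\]
With the relative entropy $D(\nu\,\|\,\nu')\coloneqq\int\log(\mathrm d\nu/\mathrm d\nu')\dd\nu$ we define the weight
\[
\psi(x)\coloneqq D(\mu_x\,\|\,\mu)=\int_\F P_x\log P_x\dd\mu\,.
\]
The following is our main result.

\begin{theorem}\label{thm:main}
Let $\F$ be any boundary of $X$, and let $\Phi:\R\to[0,\infty)$ be convex with $\Phi(t)\to0$ as $t\to-\infty$. Then for all $f\in L^1(\F)$ with $\int_\F e^f\dd\mu=1$,
\[
\int_X\Phi(Hf-\psi)\dd x\leq\int_X\Phi(-\psi)\dd x\,.
\]
Equality holds if $e^f=P_x$ for some $x\in X$.
\end{theorem}

Let $a>0$ be such that $e^{-a\psi}$ is integrable. This is so for all large $a$, and for all $a>1$ if $\F$ is the Furstenberg boundary; see Lemma \ref{lem:psi} and \eqref{eq:KS}. Let $\mathrm d\nu_a$ be the probability measure proportional to $e^{-a\psi}\dd x$. The choice $\Phi(t)=e^{at}$ gives the sharp Carleman inequality
\begin{equation}\label{eq:C}\tag{C}
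\int_X e^{aHf}\dd\nu_a\leq\left(\int_\F e^f\dd\mu\right)^a.
\end{equation}
It has the following quantitative form, which in particular identifies all optimizers.

\begin{theorem}\label{thm:stab}
Let $\F$ and $a$ be as above. There is a $c>0$ such that for all $f\in L^1(\F)$ with $\int_\F e^f\dd\mu=1$,
\[
1-\int_X e^{aHf}\dd\nu_a\geq c\,\min\Big\{1,\ \inf_{x\in X}D(\mu_x\,\|\,e^f\mu)\Big\}\,.
\]
\end{theorem}

\subsection{Passing to finite exponents}
In this subsection $\F$ is the Furstenberg boundary.

\subsubsection*{The Poisson transform}
Inequality \eqref{eq:C} is the case $p=\infty$ of a family of invariant problems. For $2\leq p<q<\infty$ and $p'=p/(p-1)$, let
\[
(\Po u)(x)\coloneqq\int_\F P_x^{1/p'}u\dd\mu\,,\qquad C_{p,q}\coloneqq\|\Po1\|_{L^q(X)}\,,\qquad u_x\coloneqq P_x^{1/p}\,.
\]
Here $\Po1$ is one of Harish-Chandra's spherical functions. The analogue of the HWY-inequality is
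\begin{equation}\label{eq:HWY}\tag{HWY}
\|\Po u\|_{L^q(X)}\leq C_{p,q}\|u\|_{L^p(\F)}\,.
\end{equation}

\begin{theorem}\label{thm:HWY}
For every $a_0>1$ there is a $q_0=q_0(X,a_0)$ such that \eqref{eq:HWY} holds whenever $p\geq2$ and $q\geq\max\{a_0p,q_0\}$. If $X$ has rank one, it holds for all $2\leq p<q$. In either case there is a $c=c(X,p,q)>0$ such that, if $\|u\|_{L^p(\F)}=1$,
\[
C_{p,q}-\|\Po u\|_{L^q(X)}\geq c\inf_{x\in X,\,\lambda=\pm1}\int_\F\left(|u-\lambda u_x|^p+(u-\lambda u_x)^2u_x^{p-2}\right)\mathrm d\mu\,.
\]
\end{theorem}

\subsubsection*{The dual operator}
The adjoint $\Po^*$ is the Helgason--Fourier transform at a fixed spectral parameter. We set $v_x\coloneqq(\Po u_x/C_{p,q})^{q-1}$.

\begin{theorem}\label{thm:dual}
Let $p$ and $q$ be as in Theorem \ref{thm:HWY}. There is a $c>0$ such that, if $\|v\|_{L^{q'}(X)}=1$,
\[
C_{p,q}-\|\Po^*v\|_{L^{p'}(\F)}\geq c\inf_{x\in X,\,\lambda=\pm1}\|v-\lambda v_x\|^2_{L^{q'}(X)}\,.
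\]
\end{theorem}

\subsubsection*{Discussion of the main results}
\begin{enumerate}
\item[(a)] On the unit disc, $\psi(x)=-\log(1-|x|^2)$, and \eqref{eq:C} with $a=2$ is Carleman's original inequality. On the $d$-dimensional real hyperbolic space with $p=\frac{2(d-1)}{d-2}$ and $q=\frac{2d}{d-2}$, Theorems \ref{thm:HWY} and \ref{thm:dual} are the main results of \cite{FPR}. For an example in higher rank, take $G=SL_N(\R)$ and $\F=\R P^{N-1}$. Then Theorem \ref{thm:main} says that, among symmetric star bodies $L\subset\R^N$ with the volume of the unit ball, ellipsoids maximize
\[
\int_{SL_N(\R)}\Phi\left(\int_\F\log r_{gL}\dd\mu\right)\mathrm dg\,,
\]
where $r_L$ denotes the radial function of $L$.

\item[(b)] Theorem \ref{thm:main} has an isoperimetric form. If $E\subset X$ has the same volume as $E^*=\{\psi<T\}$, then the choice $\Phi(t)=(t+T)_+$ gives
\[
\int_ED(\mu_x\,\|\,e^f\mu)\dd x\geq\int_{E^*}D(\mu_x\,\|\,\mu)\dd x\,.
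\]
Thus the role of geodesic balls is taken over by the sublevel sets of $\psi$.

\item[(c)] The remainders in Theorems \ref{thm:stab} and \ref{thm:HWY} cannot be improved, since both inequalities hold in the reverse direction with another constant; see Section \ref{sec:opt}. The remainder in Theorem \ref{thm:HWY} is comparable to $1-\|\Po u\|_\infty$. The two exponents $p$ and $2$ appear only when this quantity is rewritten by means of the convexity of $|t|^p$.

\item[(d)] In \cite{FPR} the dual estimate has a separate and longer proof, and the authors doubt that the two quantitative inequalities are equivalent. In one direction duality does suffice: we deduce Theorem \ref{thm:dual} from Theorem \ref{thm:HWY} in a few lines. Both terms of the remainder are needed for this.

\item[(e)] Theorems \ref{thm:main} and \ref{thm:stab} hold without restriction. Theorem \ref{thm:HWY} is incomplete in higher rank, where it is obtained by perturbation and $q_0$ is not explicit. We expect \eqref{eq:HWY} to hold for all $2\leq p<q$, but we have not proved this. We do not treat $p<2$.
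\end{enumerate}

\subsection{Some background}
On real hyperbolic space, the inequality of \cite{HWY1,HWY2} was extended to other exponents by several authors, among them Chen \cite{Ch} and Gluck \cite{Gl}. Yang and Zhang \cite{YZ} carried the stability results of \cite{FPR} over to these inequalities. The exponential limit \eqref{eq:C} on this space appears in \cite{Ch} for one value of $a$. Chen, Gui, and Zhang \cite{CGZ} obtain it for all $a>1$ and classify the bounded optimizers.

\subsubsection*{The isoperimetric approach}
Kulikov \cite{Ku}, building on work of Nicola and Tilli \cite{NT}, derived inequalities for general functionals on the disc from the hyperbolic isoperimetric inequality. Kalaj \cite{Ka1} extended this to real hyperbolic spaces. More recently, Kalaj \cite{Ka2} proved that geodesic balls are isoperimetric in all noncompact symmetric spaces of rank one, and he applied this to the complex ball. The rank one cases of our results lie within reach of these methods, and the proof of Theorem \ref{thm:HWY} in rank one follows them. Our main contribution is the passage to arbitrary rank. The closest sharp results in higher rank that we know of in the literature are the inequalities of van Haastrecht and Zhang \cite{HZ}, which concern holomorphic functions on Hermitian symmetric spaces and even exponents.

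\subsubsection*{Methods}
To prove Theorem \ref{thm:main} we fix a center of mass and take the trace of a second variation. This scheme goes back to Hersch \cite{He}, and Frank and Lieb \cite{FL} used it to find the sharp Hardy--Littlewood--Sobolev inequality on the Heisenberg group. It also underlies \cite{Ka2}. Our center of mass is the barycenter of Douady--Earle and Besson--Courtois--Gallot \cite{BCG}. The new point is that, on any symmetric space and for any $\Phi$, the trace equals a weighted Dirichlet integral of $Hf$; see \eqref{eq:identity}. This identity also supplies the compactness of maximizing sequences.

The idea of reading off stability from the behavior near the maximum comes from \cite{GGRT,FNT}. The proof of Theorem \ref{thm:HWY} in higher rank has the two-step structure of Bianchi and Egnell \cite{BE}.

\subsection{Overview and notation}
We prove Theorem \ref{thm:main} in Section \ref{sec:main}, Theorem \ref{thm:stab} in Section \ref{sec:stab}, and Theorems \ref{thm:HWY} and \ref{thm:dual} in Section \ref{sec:HWY}. Section \ref{sec:opt} contains the reverse inequalities. Appendix \ref{sec:app} recalls the standard properties (P1)--(P4) of the Poisson kernel.

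All functions are real-valued. We write $n=\dim X$, $|x|$ for the distance from $x$ to $o$, $B_r(x)$ for geodesic balls, and $B_r=B_r(o)$. The vector
\[
\omega(\xi)\coloneqq\nabla_x\log P_x(\xi)\big|_{x=o}\in T_oX
\]
has components $\omega_1,\dots,\omega_n$ in an orthonormal basis, and $\kappa\coloneqq|\omega|^2$ is a constant. A \emph{density} is a function $\rho\geq0$ on $\F$ with $\int\rho\dd\mu=1$. It is \emph{centered} if $\int\omega\rho\dd\mu=0$. For integrable $\rho\geq0$ we set
\[
\phi_\rho\coloneqq H\log\rho-\psi\,,\qquad A_\rho(x)\coloneqq\int_\F\sqrt{\rho P_x}\dd\mu\,,\qquad\Xi\coloneqq A_1\,.
\]
Whenever $\phi_\rho$ appears, it is understood that $\log\rho\in L^1(\F)$. For a density we have $\phi_\rho(x)=-D(\mu_x\,\|\,\rho\mu)$ and, by Jensen's inequality,
\begin{equation}\label{eq:jensen}
e^{\phi_\rho}\leq A_\rho^2\leq1\,.
\end{equation}
Pushing the measure $\rho\mu$ forward by $g\in G$ replaces $\phi_\rho$ and $A_\rho$ by their compositions with $g^{-1}$. We call this \emph{translating} $\rho$. The translates of $1$ are the densities $P_x$. The symbols $\lesssim$ and $\simeq$ denote one-sided and two-sided bounds up to constants.

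\section{The sharp Carleman inequality}\label{sec:main}

In this section we prove Theorem \ref{thm:main}.

\subsection{Strategy of the proof}
Fix $T>0$ and a smooth function $\Phi$ with
\begin{equation}\label{eq:adm}
\Phi=0\ \text{ on }(-\infty,-T]\qquad\text{and}\qquad\Phi''>0\ \text{ on }(-T,\infty)\,.
\end{equation}
For a density $\rho$ let
\[
\mathcal I(\rho)\coloneqq\int_X\Phi(\phi_\rho)\dd x\qquad\text{and}\qquad\mathcal E(\rho)\coloneqq\int_X\Phi''(\phi_\rho)\,|\nabla H\log\rho|^2\dd x\,.
\]
The functional $\mathcal I$ is invariant under translations, and $M\coloneqq\sup\mathcal I$ is finite by Lemma \ref{lem:cover} below. The proof consists of the following two steps.

\begin{proposition}[Second variation]\label{prop:second}
There are centered densities $\rho_k$ with $\mathcal I(\rho_k)\to M$ and $\mathcal E(\rho_k)\to0$.
\end{proposition}

\begin{proposition}[Compactness]\label{prop:compact}
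If $\rho_k$ are densities with $\mathcal E(\rho_k)\to0$, then $\limsup_{k}\mathcal I(\rho_k)\leq\mathcal I(1)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The two propositions give $M=\mathcal I(1)$, which is the assertion under assumption \eqref{eq:adm}. The function $(t+T)_+$ is a locally uniform limit of functions satisfying \eqref{eq:adm}, and the sets $\{\phi_\rho\geq-T\}$ are bounded by Lemma \ref{lem:cover}. Hence the assertion holds for $(t-s)_+$ with $s<0$. For $s\geq0$ both sides vanish by \eqref{eq:jensen}. A general $\Phi$ can be written as $\Phi(t)=\int_\R(t-s)_+\dd\Phi'(s)$ with a nonnegative measure $\mathrm d\Phi'$, and we conclude by Tonelli's theorem. Equality for $e^f=P_x$ follows from translation invariance.
\end{proof}

\subsection{Preliminaries on the Poisson kernel}
We write $\beta_\xi(x)\coloneqq-\log P_x(\xi)$. By (P3), this function is convex in $x$ and satisfies $|\nabla\beta_\xi|^2=\Delta\beta_\xi=\kappa$. The geodesic symmetry of $X$ enters through the next lemma.

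\begin{lemma}[The weight]\label{lem:psi}
The function $\psi$ is smooth, convex and $K$-invariant, and
\begin{equation}\label{eq:psi}
\Delta\psi=\kappa\,,\qquad\sum_{j=1}^n(H\omega_j)^2=|\nabla\psi|^2\,.
\end{equation}
Moreover, $\psi(x)\simeq\min\{|x|^2,|x|\}$ and $|\nabla\psi(x)|\gtrsim\min\{|x|,1\}$.
\end{lemma}

\begin{proof}
The function
\[
E(x,y)\coloneqq D(\mu_x\,\|\,\mu_y)=\int_\F\big(\beta_\xi(y)-\beta_\xi(x)\big)\dd\mu_x(\xi)
\]
is smooth and satisfies $E(gx,gy)=E(x,y)$ for $g\in G$. It is convex in $y$, with $\Delta_yE=\kappa$ and $\nabla_yE(x,y)|_{y=o}=-H\omega(x)$.

Let $\chi\coloneqq E(o,\cdot)$, and let $s$ be the geodesic symmetry at $o$. Write $x=\exp(Y)o$ with $Y\in\mathfrak p\cong T_oX$, so that $sx=\exp(-Y)o$. Then $E(x,y)=\chi(\exp(-Y)y)$. Taking the value and the gradient at $y=o$, we find
\[
\psi(x)=\chi(sx)\qquad\text{and}\qquad|H\omega(x)|=|\nabla\chi|(sx)\,.
\]
Since $s$ is an isometry, $\psi$ is convex and \eqref{eq:psi} holds.

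Differentiating $\int e^{-\beta_\xi(y)}\dd\mu(\xi)=1$ twice at $y=o$ shows that $\nabla\chi(o)=0$ and $\nabla^2\chi(o)=\int\omega\otimes\omega\dd\mu$. This is positive definite by (P4). The remaining bounds follow from convexity and $|\nabla\psi|\leq\sqrt\kappa$.
\end{proof}

\begin{lemma}[Behavior at infinity]\label{lem:infty}
Every density has a centered translate. Moreover, $\Xi(x)\to0$ as $|x|\to\infty$, and $1-\Xi(x)\simeq\min\{|x|^2,1\}$.
\end{lemma}

\begin{proof}
Let $Y\in\mathfrak p$ be a unit vector and $g_t=\exp(tY)$. By convexity, $\beta_\xi(g_to)/t$ increases to a limit $s_Y(\xi)$ as $t\to\infty$. We claim that $s_Y>0$ almost everywhere. By (P1), the set $N=\{s_Y\leq0\}$ is invariant under $g_t$, so
\[
\mu(N)=\mu_{g_to}(N)=\int_NP_{g_to}\dd\mu\,.
\]
For $t>0$ we have $P_{g_to}\geq1$ on $N$, and hence $P_{g_to}=1$ almost everywhere on $N$. Letting $t\to0$ along a sequence gives $\omega\cdot Y=0$ almost everywhere on $N$. By (P4), $\omega\cdot Y$ is a nonzero real analytic function on the connected manifold $\F$. Thus $\mu(N)=0$, as claimed.

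Any sequence tending to infinity in $X$ has a subsequence $x_k=\exp(t_kY_k)o$ with $t_k\to\infty$ and unit vectors $Y_k\to Y$. For fixed $t>0$ and large $k$, convexity gives $\beta_\xi(x_k)/t_k\geq\beta_\xi(\exp(tY_k)o)/t$. Therefore
\begin{equation}\label{eq:slope}
\liminf_{k\to\infty}\beta_\xi(x_k)/t_k\geq s_Y(\xi)>0\qquad\text{for almost every }\xi\,.
\end{equation}

Since $\beta_\xi(x)\geq-\sqrt\kappa\,|x|$, Fatou's lemma shows that $x\mapsto\int\beta_\xi(x)\rho(\xi)\dd\mu(\xi)$ tends to $+\infty$ at infinity. So it attains its minimum. By (P1), translating $\rho$ translates this function up to an additive constant. When the minimum is at $o$, the density is centered.

By \eqref{eq:slope}, $\sqrt{P_{x_k}}\to0$ almost everywhere. This sequence is bounded in $L^2(\F)$, so $\Xi(x_k)\to0$. Finally, $2(1-\Xi(x))=\|\sqrt{P_x}-1\|_2^2$. This is positive for $x\neq o$ because $\psi(x)>0$, and it equals $\frac14\int(\omega\cdot Y)^2\dd\mu+O(|Y|^3)$ for $x=\exp(Y)o$ with $Y$ small.
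\end{proof}

\begin{lemma}[Superlevel sets]\label{lem:cover}
For every $T>0$ there are $N$, $R$ and $C$ such that the following holds for all densities $\rho$.
\begin{enumerate}
\item[(a)] The set $\{A_\rho^2\geq e^{-T}\}$, which contains $\{\phi_\rho\geq-T\}$, is covered by $N$ balls of radius $R$.
\item[(b)] If $\phi_\rho(x)\geq-T$, then $|\nabla\phi_\rho|\leq C$ on $B_1(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:infty} and invariance, there is an $R$ such that $\int\sqrt{P_xP_y}\dd\mu\leq e^{-T}/2$ whenever $x$ and $y$ have distance at least $R$. If $x_1,\dots,x_m$ lie in the set in (a) and have mutual distances at least $R$, then
\[
m^2e^{-T}\leq\Big(\int_\F\sqrt\rho\,\sum_i\sqrt{P_{x_i}}\dd\mu\Big)^2\leq\Big\|\sum_i\sqrt{P_{x_i}}\Big\|_2^2\leq m+\frac{m^2e^{-T}}2\,.
\]
Thus $m\leq2e^T$, and a maximal family of such points gives (a).

For (b) we may assume $x=o$. Then $\int\log\rho\dd\mu\geq-T$ and $\int(\log\rho)_+\dd\mu\leq1$, so
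\begin{equation}\label{eq:L1}
\|\log\rho\|_1\leq T+2\,.
\end{equation}
The bound now follows from the smoothness of the Poisson kernel.
\end{proof}

\subsection{The second variation}

\begin{proof}[Proof of Proposition \ref{prop:second}]
Let $\rho$ be a centered density, and write $w=H\log\rho$ and $\phi=w-\psi$. For $|\epsilon|\leq1/(2\sqrt\kappa)$, the functions $\rho_{j,\epsilon}\coloneqq(1+\epsilon\omega_j)\rho$ are densities, and
\[
\phi_{\rho_{j,\epsilon}}-\phi=H\log(1+\epsilon\omega_j)=\epsilon H\omega_j-\frac{\epsilon^2}2H(\omega_j^2)+O(|\epsilon|^3)
\]
uniformly on $X$. This difference is at most $1$ in absolute value. Hence all integrands below vanish outside $\{\phi\geq-T-1\}$, whose volume is bounded independently of $\rho$ by Lemma \ref{lem:cover}. We expand $\Phi$ and use $\sum_jH(\omega_j^2)=\kappa$ together with the second identity in \eqref{eq:psi}. This gives
\begin{equation}\label{eq:trace}
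\sum_{j=1}^n\sum_\pm\big(\mathcal I(\rho_{j,\pm\epsilon})-\mathcal I(\rho)\big)=\epsilon^2\int_X\big(\Phi''(\phi)|\nabla\psi|^2-\kappa\Phi'(\phi)\big)\dd x+O(|\epsilon|^3)\,,
\end{equation}
where the error is uniform in $\rho$.

Since $\Delta w=0$ and $\Delta\psi=\kappa$, we have
\[
\operatorname{div}\big(\Phi'(w-\psi)\,\nabla(w+\psi)\big)=\Phi''(\phi)\big(|\nabla w|^2-|\nabla\psi|^2\big)+\kappa\Phi'(\phi)\,.
\]
The vector field on the left has compact support, and therefore
\begin{equation}\label{eq:identity}
\int_X\big(\Phi''(\phi)|\nabla\psi|^2-\kappa\Phi'(\phi)\big)\dd x=\int_X\Phi''(\phi)|\nabla w|^2\dd x=\mathcal E(\rho)\,.
\end{equation}
From \eqref{eq:trace} and \eqref{eq:identity} we obtain, for all small $\epsilon>0$,
\[
\mathcal E(\rho)\leq2n\,\epsilon^{-2}\big(M-\mathcal I(\rho)\big)+C\epsilon\,.
\]
By Lemma \ref{lem:infty} there is a maximizing sequence $(\rho_k)$ of centered densities. We insert it and let first $k\to\infty$ and then $\epsilon\to0$.
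\end{proof}

\subsection{Compactness}

\begin{proof}[Proof of Proposition \ref{prop:compact}]
Write $w_k=H\log\rho_k$ and $\phi_k=w_k-\psi$. Fix $T'\in(0,T)$ and let $\Omega_k\coloneqq\{\phi_k>-T'\}$. By Lemma \ref{lem:cover},
\[
\mathcal I(\rho_k)\leq\int_{\Omega_k}\Phi(\phi_k)\dd x+C_T\,\Phi(-T')\,,
\]
and the last term tends to zero as $T'\to T$. So it suffices to show that the upper limit of the integral is at most $\mathcal I(1)$. We pass to a subsequence that realizes this upper limit, and we may assume that all $\Omega_k$ are nonempty.

\emph{Step 1.} Let $x_k\in\Omega_k$ be any critical points of $\phi_k$. We claim that $x_k\to o$. By Lemma \ref{lem:cover}(b) there is an $r>0$ such that $-(T+T')/2\leq\phi_k\leq0$ on $B_r(x_k)$. On these balls $\Phi''(\phi_k)$ is bounded away from zero, so
\begin{equation}\label{eq:gradw}
\int_{B_r(x_k)}|\nabla w_k|^2\dd x\to0\,.
\end{equation}
Since $w_k$ is harmonic and $X$ is homogeneous, interior estimates give $|\nabla w_k(x_k)|\to0$. But $\nabla w_k(x_k)=\nabla\psi(x_k)$, and the claim follows from Lemma \ref{lem:psi}.

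\emph{Step 2.} By Lemma \ref{lem:cover}(a), each connected component of $\Omega_k$ has diameter at most $2NR$. On its boundary $\phi_k=-T'$, so it contains a critical point of $\phi_k$. By Step 1, all $\Omega_k$ therefore lie in a fixed ball. Also, $o\in B_r(x_k)$ and hence $\phi_k(o)\geq-T$ for large $k$.

By \eqref{eq:L1}, a subsequence of $(w_k)$ converges in $C^1_{\rm loc}(X)$ to a harmonic function $w$. By \eqref{eq:gradw}, $w$ is constant near $o$, and by analyticity it is constant on $X$. Its value is $\lim_k\phi_k(o)\leq0$. As $\Phi$ is nondecreasing, we conclude that
\[
\limsup_{k\to\infty}\int_{\Omega_k}\Phi(\phi_k)\dd x\leq\int_X\Phi(w-\psi)\dd x\leq\mathcal I(1)\,.\qedhere
\]
\end{proof}

\section{Stability for the Carleman inequality}\label{sec:stab}

In this section we prove Theorem \ref{thm:stab}. With Section \ref{sec:HWY} in mind, we carry along a parameter $\theta\in[0,\frac12]$, which will later be $1/p$. We set
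\[
\phi^\theta_\rho(x)\coloneqq\frac1\theta\log\int_\F\Big(\frac\rho{P_x}\Big)^\theta\dd\mu_x\quad\text{for }\theta>0\,,\qquad\phi^0_\rho\coloneqq\phi_\rho\,,\qquad\psi^\theta\coloneqq-\phi_1^\theta\,.
\]
The function $\phi_\rho^\theta$ is nondecreasing in $\theta$ and in $\rho$, and it behaves like $\phi_\rho$ under translations. Moreover, $\phi_\rho^{1/2}=2\log A_\rho$. Hence, for densities $\rho$,
\begin{equation}\label{eq:hell}
e^{\phi_\rho^\theta}\leq A_\rho^2\qquad\text{and}\qquad\big\|\sqrt\rho-\sqrt{P_x}\big\|_2^2=2\big(1-A_\rho(x)\big)\leq-\phi_\rho^\theta(x)\,.
\end{equation}
By Lemmas \ref{lem:psi} and \ref{lem:infty} we have, uniformly in $\theta$,
\begin{equation}\label{eq:psitheta}
\min\{|x|^2,1\}\lesssim\psi^\theta(x)\lesssim|x|^2\,.
\end{equation}
By Lemma \ref{lem:cover}, $\phi_\rho^\theta$ attains its maximum, and we define
\[
\delta^\theta(\rho)\coloneqq-\max_X\phi_\rho^\theta\geq0\,.
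\]
Note that $\delta^0(e^f)$ is the infimum in Theorem \ref{thm:stab}.

\subsection{Strategy of the proof}
Since Theorem \ref{thm:main} holds for all convex functions, it is enough to prove stability for one of them. We choose
\[
\Phi_\tau(t)\coloneqq(t+\tau)_+^2
\]
with small $\tau$, which only sees a neighborhood of the maximum.

\begin{proposition}[Local bound]\label{prop:local}
There are $\tau,c>0$ such that for all $\theta\in[0,\frac12]$ and all densities $\rho$,
\[
\int_X\Phi_\tau(\phi_\rho^\theta)\dd x\leq\int_X\Phi_\tau(-\psi^\theta)\dd x-c\min\{1,\delta^\theta(\rho)\}\,.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Let $b\coloneqq a^2e^{-a\tau}/2$. The function $e^{at}-b\Phi_\tau(t)$ is convex and tends to zero at $-\infty$, so Theorem \ref{thm:main} applies to it. We add $b$ times the inequality of Proposition \ref{prop:local} with $\theta=0$, and we divide by $\int_Xe^{-a\psi}\dd x$.
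\end{proof}

\subsection{Preliminaries on the expansion}
For $t\geq-1/\theta$ let
\[
e_\theta(t)\coloneqq(1+\theta t)^{1/\theta}\,,\qquad e_0(t)\coloneqq e^t\,,\qquad Y_\theta(t)\coloneqq e_\theta(t)-1-t\,.
\]
The function $Y_\theta$ is convex and $Y_\theta''\geq1/e$ on $[-1,1]$. Hence, uniformly in $\theta\in[0,\frac12]$,
\begin{equation}\label{eq:Y}
Y_\theta(t)\gtrsim\min\{t^2,|t|\}\,,\qquad\text{and}\qquad Y_\theta(t)\gtrsim e_\theta(t)\quad\text{if }t\geq1\,.
\end{equation}
Let $\mu_x^\theta$ be the probability measure proportional to $P_x^{1-\theta}\mu$.

\begin{lemma}[Expansion at the maximum]\label{lem:exp}
Let $\rho$ be a density such that $\phi_\rho^\theta$ attains its maximum at $o$ and $\delta\coloneqq\delta^\theta(\rho)\leq1$. Define $\epsilon\geq0$, $\ell$ and $h$ by
\[
\epsilon^2=e^\delta-1\,,\qquad e_\theta(\ell)=e^\delta\rho\,,\qquad h(x)=\int_\F\ell\dd\mu_x^\theta\,.
\]
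Then, with constants independent of $\theta$,
\begin{enumerate}
\item[(a)] $e^{\phi_\rho^\theta+\delta}=e^{-\psi^\theta}e_\theta(h)$;
\item[(b)] $\int\ell\dd\mu=0$, $\int\ell\omega\dd\mu=0$, $\int Y_\theta(\ell)\dd\mu=\epsilon^2$ and $\|\ell\|_1\lesssim\epsilon$;
\item[(c)] $\int_Kh(kx)\dd k=0$ and $\int_KY_\theta(h(kx))\dd k\leq\epsilon^2$ for all $x\in X$;
\item[(d)] $|h(x)|\lesssim\epsilon|x|^2$ on $B_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows by inserting the definitions. Both $\phi_\rho^\theta+\delta$ and $\psi^\theta$ vanish at $o$ together with their gradients, and hence so does $h$. Since $h(o)=\int\ell\dd\mu$ and $\nabla h(o)=(1-\theta)\int\ell\omega\dd\mu$, this gives the first two identities in (b). The third follows from $\int\rho\dd\mu=1$, and the bound on $\|\ell\|_1$ then follows from \eqref{eq:Y}.

The probability measure $\int_K\mu^\theta_{kx}\dd k$ is $K$-invariant and therefore equals $\mu$. Together with Jensen's inequality this gives (c). Finally, $|\nabla^2h|\lesssim\|\ell\|_1$ on $B_1$, which gives (d).
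\end{proof}

\subsection{Local analysis}

\begin{proof}[Proof of Proposition \ref{prop:local}]
In this proof the implicit constants do not depend on $\tau\in(0,1)$. By \eqref{eq:psitheta},
\[
J\coloneqq\int_X\Phi_\tau(-\psi^\theta)\dd x\gtrsim\tau^{2+n/2}\,.
\]
If $\delta\coloneqq\delta^\theta(\rho)\geq\tau$, then $\Phi_\tau(\phi_\rho^\theta)=0$ and the claim is clear. So let $\delta<\tau$, and translate $\rho$ so that Lemma \ref{lem:exp} applies.

If $\phi_\rho^\theta(x)>-\tau$, then \eqref{eq:hell}, used at $x$ and at $o$, gives $\|\sqrt{P_x}-1\|_2^2\leq4\tau$. By Lemma \ref{lem:infty}, $\Phi_\tau(\phi_\rho^\theta)$ is therefore supported in a ball $B_r$ with $r=C\sqrt\tau\leq1$, provided $\tau$ is small. Since $e_\theta(h)\leq e^h$, Lemma \ref{lem:exp}(a) gives $\phi_\rho^\theta\leq-\delta-\psi^\theta+h$. Thus
\[
\Phi_\tau(\phi_\rho^\theta)\leq\Phi_\tau(-\delta-\psi^\theta)+\Phi_\tau'(-\delta-\psi^\theta)\,h+h^2\,.
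\]
We integrate over $B_r$. The first term is at most $(1-\delta/\tau)\Phi_\tau(-\psi^\theta)$. The second integrates to zero by Lemma \ref{lem:exp}(c). By Lemma \ref{lem:exp}(d), the integral of the third is $\lesssim\delta\tau^{2+n/2}\lesssim\delta J$. Altogether,
\[
\int_X\Phi_\tau(\phi_\rho^\theta)\dd x\leq J-\big(\tau^{-1}-C\big)\,\delta J\,,
\]
and it remains to fix $\tau$ small enough.
\end{proof}

\subsection{Spectral gap}
Linearizing Theorem \ref{thm:stab} yields a spectral gap without any knowledge of the eigenvalues. We record it for use in the next section.

\begin{lemma}[Spectral gap inequality for $H$]\label{lem:gap}
Let $a$ be as in Theorem \ref{thm:stab}. There is a $\gamma\in(0,1)$ such that for all bounded $\ell$ that are orthogonal to $1,\omega_1,\dots,\omega_n$ in $L^2(\F)$,
\[
a\int_X(H\ell)^2\dd\nu_a\leq(1-\gamma)\|\ell\|_2^2\,.
\]
\end{lemma}

\begin{proof}
Let $e^f=1+t\ell$ with small $t>0$. Then $Hf=tH\ell-\frac{t^2}2H(\ell^2)+O(t^3)$ uniformly on $X$. By the mean value property (P2),
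\[
1-\int_Xe^{aHf}\dd\nu_a=\frac{at^2}2\left(\|\ell\|_2^2-a\int_X(H\ell)^2\dd\nu_a\right)+O(t^3)\,.
\]
By orthogonality and Lemma \ref{lem:psi}, we have $|H\ell|\leq C_\ell\psi$. We also have $|H(\ell^2)-\|\ell\|_2^2|\leq C_\ell\sqrt\psi$. It follows that $\max(Hf-\psi)=-\frac{t^2}2\|\ell\|_2^2+O(t^3)$. We insert this into Theorem \ref{thm:stab} and let $t\to0$.
\end{proof}

\section{Stability for the HWY-inequality and its dual}\label{sec:HWY}

In this section $\F$ is the Furstenberg boundary. We use the Kunze--Stein theorem in the following form \cite{Co}. If $\pi$ is the natural unitary representation of $G$ on $L^2(\F)$, then $\|\langle\pi(\cdot)f_1,f_2\rangle\|_{L^s(G)}\leq C_s\|f_1\|_2\|f_2\|_2$ for all $s>2$. With $f_1=1$ and $f_2=\sqrt\rho$ this reads
\begin{equation}\label{eq:KS}
\int_XA_\rho^{2a}\dd x\leq C_a\|\rho\|_1^a\qquad\text{for all }a>1\text{ and }\rho\geq0\,.
\end{equation}

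\subsection{Strategy of the proof}
Let
\[
I_{a,\theta}(\rho)\coloneqq\int_Xe^{a\phi_\rho^\theta}\dd x\,.
\]
If $\theta=1/p$, $a=q/p$ and $\rho=u^p$ with $u\geq0$, then $\Po u=e^{\theta\phi_\rho^\theta}$ and $I_{a,\theta}(\rho)=\|\Po u\|_q^q$. Our aim is the bound
\begin{equation}\label{eq:aim}
I_{a,\theta}(\rho)\leq\big(1-c\min\{1,\delta^\theta(\rho)\}\big)\,I_{a,\theta}(1)\qquad\text{for all densities }\rho\,.
\end{equation}

\begin{proposition}[Rank one]\label{prop:rankone}
If $X$ has rank one, then for all $a>1$ and $\theta\in(0,\frac12]$ there is a $c>0$ such that \eqref{eq:aim} holds.
\end{proposition}

\begin{proposition}[Arbitrary rank]\label{prop:anyrank}
For every $a_0>1$ there are $q_0,c>0$ such that \eqref{eq:aim} holds whenever $a\geq a_0$, $\theta\in(0,\frac12]$ and $a/\theta\geq q_0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:HWY}]
Let $\|u\|_p=1$, and let $x$ be a maximum point of $\Po|u|$. By \eqref{eq:aim},
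\[
C_{p,q}^q-\big\|\Po|u|\big\|_q^q\gtrsim1-\Po|u|(x)\,.
\]
We claim that
\begin{equation}\label{eq:sup}
C_{p,q}^q-\|\Po u\|_q^q\gtrsim1-|\Po u(x)|\,.
\end{equation}
This is clear if $\Po|u|(x)\leq\frac12$. Otherwise, we write $|\Po u|=\Po|u|-2m$ with $m\coloneqq\min\{\Po u_+,\Po u_-\}$. For $y\in B_1(x)$ we have $P_y\geq e^{-\sqrt\kappa}P_x$, so that $m(y)\gtrsim m(x)$ and $\Po|u|(y)\gtrsim1$. Hence $\|\Po|u|\|_q^q-\|\Po u\|_q^q\gtrsim m(x)$, and \eqref{eq:sup} follows. In particular, \eqref{eq:HWY} holds.

Next, $\Po u(x)=\int uu_x^{p-1}\dd\mu$ and $\|u_x\|_p=1$. For $p\geq2$ one has $|1+t|^p-1-pt\simeq|t|^p+t^2$ on $\R$. Therefore, for all $x\in X$ and $\lambda=\pm1$,
\begin{align}
p\big(1-\lambda\Po u(x)\big)&=\int_\F\big(|u|^p-u_x^p-pu_x^{p-1}(\lambda u-u_x)\big)\dd\mu\notag\\
&\simeq\int_\F\big(|u-\lambda u_x|^p+(u-\lambda u_x)^2u_x^{p-2}\big)\dd\mu\,.\label{eq:bregman}
\end{align}
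Together with \eqref{eq:sup}, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dual}]
The operator $S\coloneqq\Po/C_{p,q}$ has norm one, and $\|Su_x\|_q=1$. Equality in H\"older's inequality gives $S^*v_x=u_x^{p-1}$.

Let $\|S^*v\|_{p'}=1-\eta$, and choose $u$ with $\|u\|_p=1$ and $\langle v,Su\rangle=1-\eta$. Then $1-\|Su\|_q\leq\eta$. By Theorem \ref{thm:HWY} and \eqref{eq:bregman}, there are $x$ and $\lambda$ with
\[
\langle\lambda v_x,Su\rangle=\lambda\Po u(x)\geq1-C\eta\,.
\]
Thus $\|v+\lambda v_x\|_{q'}\geq2-(C+1)\eta$. Since $q'\leq2$, unit vectors $v,w\in L^{q'}$ satisfy $\|v+w\|_{q'}^2+(q'-1)\|v-w\|_{q'}^2\leq4$; see \cite{BCL}. Hence $\|v-\lambda v_x\|_{q'}^2\lesssim\eta$.
\end{proof}

\subsection{Spaces of rank one}
Here, and only here, we use the theorem of Kalaj \cite[Theorem 1.1]{Ka2}: in a noncompact symmetric space of rank one, a set of volume $s<\infty$ has perimeter at least $\mathcal A(s)$, the perimeter of a geodesic ball of that volume. We combine it with the level set method of Talenti \cite{Ta}, in the spirit of \cite{Ku}.

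\begin{proof}[Proof of Proposition \ref{prop:rankone}]
Let $p=1/\theta$ and $u=\rho^\theta$, and set $U=\Po u$ and $U_0=\Po1$. We show that
\begin{equation}\label{eq:major}
\int_X(U-t)_+\dd x\leq\int_X(U_0-t)_+\dd x\qquad\text{for all }t>0\,.
\end{equation}
This suffices. Indeed, for small $b>0$ the function $s\mapsto s^{ap}-b\Phi_\tau(p\log s)$ is convex on $[0,1]$ and vanishes at $0$ together with its derivative. It is therefore a superposition of the functions $(s-t)_+$, and \eqref{eq:aim} follows from \eqref{eq:major} and Proposition \ref{prop:local}.

By Fatou's lemma, we may assume that $u$ is positive and continuous. We may also assume $p>2$. The case $p=2$ then follows in the limit, since $U_0\leq\Xi^{2/p}$ keeps the sets $\{U_0>t\}$ bounded as $p\to2$.

By (P3) we have $-\Delta U=\Lambda U$ with $\Lambda=\kappa/(pp')$. The function $U$ is positive and real analytic, and it tends to zero at infinity. So its level sets have measure zero, and its critical values can accumulate only at $0$. Thus $V(t)\coloneqq|\{U>t\}|$ has a continuous and piecewise $C^1$ inverse $U^*$. Let $m(s)\coloneqq\int_0^sU^*$. At a regular value $t$, the Cauchy--Schwarz inequality and the divergence theorem give
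\[
\mathcal A(V(t))^2\leq\int_{\{U=t\}}\frac1{|\nabla U|}\ \int_{\{U=t\}}|\nabla U|=-V'(t)\,\Lambda\,m(V(t))\,.
\]
This means that $m''\geq-\Lambda m/\mathcal A^2$. The function $U_0$ is radial and decreasing, so the corresponding $m_0$ satisfies this with equality. Hence $m'm_0-mm_0'$ is nondecreasing. It vanishes at $s=0$, and therefore $m/m_0$ is nondecreasing.

It remains to find the limit at infinity. Let $\gamma_\xi$ be the unit speed geodesic from $o$ to $\xi\in\F$. For $p>2$ and continuous $u$ one has $e^{\sqrt\kappa\,r/p}\,U(\gamma_\xi(r))\to c_pu(\xi)$ as $r\to\infty$, uniformly in $\xi$, where $c_p>0$ is a value of Harish-Chandra's $c$-function; see \cite[Chapter II, \S3]{Hel}. Moreover, $|B_r|$ is asymptotic to a constant times $e^{\sqrt\kappa\,r}$. It follows that $t^pV(t)\to C\|u\|_p^p=C$ as $t\to0$, with $C>0$ independent of $u$. Hence $U^*/U_0^*\to1$ and $m/m_0\to1$ at infinity.

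We conclude that $m\leq m_0$. Since $\int_X(U-t)_+\dd x=\sup_s(m(s)-ts)$, this proves \eqref{eq:major}.
\end{proof}

\subsection{Global-to-local reduction}
We prove Proposition \ref{prop:anyrank} by contradiction. If it fails, there are $a_k\geq a_0$ and $\theta_k\in(0,\frac12]$ with $a_k/\theta_k\to\infty$, and densities $\rho_k$, such that
\begin{equation}\label{eq:contra}
I_k(\rho_k)>\big(1-k^{-1}\min\{1,\delta_k\}\big)\,I_k(1)\,.
\end{equation}
Here $I_k=I_{a_k,\theta_k}$ and $\delta_k=\delta^{\theta_k}(\rho_k)$, and we also write $\phi_k=\phi_{\rho_k}^{\theta_k}$. Note that $\delta_k>0$, since otherwise $\rho_k$ is a translate of $1$ by \eqref{eq:hell}. After passing to a subsequence, we are in one of the two cases
\[
\text{(I)}\quad a_k\to a\in(1,\infty)\ \text{ and }\ \theta_k\to0\,,\qquad\qquad\text{(II)}\quad a_k\to\infty\,.
\]
In case (I), $I_k(1)\to I\coloneqq I_{a,0}(1)$ by dominated convergence, with majorant $\Xi^{2a_0}$. In case (II), $I_k(1)\gtrsim a_k^{-n/2}$ by \eqref{eq:psitheta}.

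\begin{lemma}[Global-to-local reduction]\label{lem:global}
We have $\delta_k\to0$.
\end{lemma}

\begin{proof}
In case (II), \eqref{eq:hell} and \eqref{eq:KS} give $a_k^{-n/2}\lesssim I_k(\rho_k)\lesssim e^{-(a_k-2)\delta_k}$, and the claim follows. We turn to case (I).

\emph{Step 1.} We show that, after translation, $\rho_k\to1$ in $L^1(\F)$. Fix $\eta\in(0,1)$. By \eqref{eq:KS} with the exponent $(a_0+1)/2$, we can choose $T$ so large that the sets $S_k\coloneqq\{A_{\rho_k}^2\geq e^{-T}\}$ satisfy
\begin{equation}\label{eq:tight}
\int_{X\setminus S_k}e^{a_k\phi_k}\dd x\leq\int_{X\setminus S_k}A_{\rho_k}^{2a_0}\dd x\leq\eta\qquad\text{for all }k\,.
\end{equation}
We cover $S_k$ by balls $B_R(x_{k,1}),\dots,B_R(x_{k,N})$ as in Lemma \ref{lem:cover} and define densities
\[
\tilde\rho_k\coloneqq\frac1{1+\eta}\Big(\rho_k+\frac\eta N\sum_{i=1}^NP_{x_{k,i}}\Big).
\]
For $x\in S_k$, the function $z=(1+\eta)\tilde\rho_k/P_x$ is bounded below by $\eta N^{-1}e^{-\sqrt\kappa R}$. In this range, $\theta^{-1}(z^\theta-1)\leq\log z+C_\eta\theta(1+z)$ for $\theta\leq\frac12$. Since $z\geq\rho_k/P_x$ and $\int z\dd\mu_x=1+\eta$, we obtain
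\[
\phi_k(x)\leq\int_\F\frac{z^{\theta_k}-1}{\theta_k}\dd\mu_x\leq\phi_{\tilde\rho_k}(x)+\log(1+\eta)+3C_\eta\theta_k\qquad\text{for }x\in S_k\,.
\]
Moreover, $|I_{a_k,0}(\tilde\rho_k)-I_{a,0}(\tilde\rho_k)|\lesssim|a_k-a|$, again by \eqref{eq:KS}. Together with \eqref{eq:contra} and \eqref{eq:tight}, this gives
\[
I\leq\eta+(1+\eta)^a\liminf_{k\to\infty}I_{a,0}(\tilde\rho_k)\,.
\]
For small $\eta$, Theorem \ref{thm:stab} now yields $\limsup_k\delta^0(\tilde\rho_k)\lesssim\eta$. We have $\|\tilde\rho_k-\rho_k\|_1\leq2\eta$, and $\eta$ is arbitrary. By \eqref{eq:hell}, it follows that $\inf_x\|\rho_k-P_x\|_1\to0$.

\emph{Step 2.} We may now assume that $\rho_k\to1$ in $L^1(\F)$. Then $A_{\rho_k}\to\Xi$ uniformly on $X$, so for each $\eta$ the sets $S_k$ stay in a fixed ball. For each fixed $\theta\in(0,\frac12]$ we have pointwise
\[
\limsup_{k\to\infty}\phi_k\leq\lim_{k\to\infty}\phi_{\rho_k}^\theta=-\psi^\theta\,,
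\]
and letting $\theta\to0$ gives $\limsup_k\phi_k\leq-\psi$. Suppose that $\delta_k\geq\delta_*>0$ along a subsequence. Then \eqref{eq:contra}, \eqref{eq:tight} and Fatou's lemma imply $I\leq\int_Xe^{-a\max\{\psi,\delta_*\}}\dd x<I$, which is absurd.
\end{proof}

\subsection{Local analysis}

\begin{proof}[Proof of Proposition \ref{prop:anyrank}]
We translate $\rho_k$ so that $\phi_k$ attains its maximum at $o$. By Lemma \ref{lem:global}, we can apply Lemma \ref{lem:exp} for large $k$. We use its notation and drop the index $k$ from $\rho$, $\theta$, $\delta$, $\epsilon$, $\ell$ and $h$. For $b>1$ let
\[
Z_b(t)\coloneqq e_\theta(t)^b-1-bt\,,\qquad\text{so that}\qquad Z_b''(t)=b(b-\theta)(1+\theta t)^{b/\theta-2}\,.
\]
By Lemma \ref{lem:exp}(a) and (c),
\[
e^{a_k\delta}I_k(\rho)=I_k(1)+\mathcal R_k\qquad\text{with}\qquad\mathcal R_k\coloneqq\int_Xe^{-a_k\psi^\theta}Z_{a_k}(h)\dd x\,.
\]
We are going to find a $\gamma'>0$ such that, for large $k$,
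\begin{equation}\label{eq:rest}
\mathcal R_k\leq(1-\gamma')\,a_k\epsilon^2I_k(1)\,.
\end{equation}
Since $e^{a_k\delta}\geq1+a_k\epsilon^2$, this implies
\[
\frac{I_k(\rho)}{I_k(1)}\leq1-\gamma'\frac{a_k\epsilon^2}{1+a_k\epsilon^2}\leq1-\frac{\gamma'}2\,\delta\,,
\]
which contradicts \eqref{eq:contra}.

\emph{Step 1.} We first control the tail. We claim that, for all $R\geq0$ and uniformly for $b$ in compact subsets of $(1,\infty)$,
\begin{equation}\label{eq:tail}
\int_{X\setminus B_R}e^{-b\psi^\theta}Z_b(h)\dd x\lesssim\epsilon^2\int_{X\setminus B_R}\Xi^{2b}\dd x+\epsilon^{2b}\,.
\end{equation}
Let $\sigma\coloneqq\rho\,\mathbf 1_{\{\ell>1\}}$. Then $\rho\leq e+\sigma$, and $\|\sigma\|_1\lesssim\epsilon^2$ by \eqref{eq:Y}. Where $h\leq1$, we use $Z_b(h)\lesssim Y_\theta(h)$ and $e^{-\psi^\theta}\leq\Xi^2$. Where $h>1$, we use $Y_\theta(h)\gtrsim1$ and
\[
e^{-b\psi^\theta}Z_b(h)\leq e^{b(\phi_k+\delta)}\lesssim A_\rho^{2b}\lesssim\Xi^{2b}+A_\sigma^{2b}\,.
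\]
In both regions, the integrand in \eqref{eq:tail} is therefore $\lesssim\Xi^{2b}Y_\theta(h)+A_\sigma^{2b}$. Now \eqref{eq:tail} follows from Lemma \ref{lem:exp}(c) and \eqref{eq:KS}.

\emph{Step 2.} We prove \eqref{eq:rest} in case (I). Let $\ell'\coloneqq\ell\,\mathbf 1_{\{|\ell|\leq\sqrt\epsilon\}}$. By \eqref{eq:Y}, $\|\ell-\ell'\|_1\lesssim\epsilon^{3/2}$. Since $\theta\to0$, we have $Y_\theta''=1+o(1)$ on $[-\sqrt\epsilon,\sqrt\epsilon]$, and hence $\|\ell'\|_2^2\leq(2+o(1))\epsilon^2$. Let $\ell''$ be the projection of $\ell'$ onto the orthogonal complement of $1,\omega_1,\dots,\omega_n$. It is bounded, and by Lemma \ref{lem:exp}(b),
\[
\|\ell-\ell''\|_1=o(\epsilon)\qquad\text{and}\qquad\|\ell''\|_2^2\leq(2+o(1))\epsilon^2\,.
\]
On a fixed ball $B_R$ we have $\psi^\theta\to\psi$ and $\mathrm d\mu_x^\theta/\mathrm d\mu\to P_x$ uniformly. Consequently $h=H\ell''+o(\epsilon)=O(\epsilon)$ there. By Lemma \ref{lem:gap},
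\[
\int_{B_R}e^{-a_k\psi^\theta}Z_{a_k}(h)\dd x\leq\frac{a^2I}2\int_X(H\ell'')^2\dd\nu_a+o(\epsilon^2)\leq(1-\gamma)\,aI\epsilon^2+o(\epsilon^2)\,.
\]
Choosing $R$ large in \eqref{eq:tail}, we obtain \eqref{eq:rest} with $\gamma'=\gamma/2$.

\emph{Step 3.} We prove \eqref{eq:rest} in case (II). We have $Z_{a_k}(h)\leq a_k^2h^2e^{a_k|h|}$. By Lemma \ref{lem:exp}(d) and \eqref{eq:psitheta}, for large $k$,
\[
\int_{B_1}e^{-a_k\psi^\theta}Z_{a_k}(h)\dd x\lesssim a_k^2\epsilon^2\int_{B_1}|x|^4e^{-ca_k|x|^2}\dd x\lesssim\epsilon^2a_k^{-n/2}\,.
\]
By \eqref{eq:hell}, $A_\rho\leq\Xi+\sqrt\delta$. Hence there is a $c'>0$ such that, outside $B_1$ and for large $k$, both $e^{-\psi^\theta}$ and $e^{-\psi^\theta}e_\theta(h)=e^{\phi_k+\delta}$ are at most $e^{-c'}$. Since $Z_{a_k}''\leq a_k^2e_\theta^{a_k-2}Z_2''$ and $e_\theta$ is monotone, Taylor's formula gives
\[
e^{-a_k\psi^\theta}Z_{a_k}(h)\leq a_k^2e^{-c'(a_k-2)}e^{-2\psi^\theta}Z_2(h)\qquad\text{on }X\setminus B_1\,.
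\]
By \eqref{eq:tail} with $b=2$, the integral of the right side is also $\lesssim\epsilon^2a_k^{-n/2}$. Altogether, $\mathcal R_k\lesssim\epsilon^2I_k(1)$. Since $a_k\to\infty$, this proves \eqref{eq:rest}.
\end{proof}

\section{Optimality of the results}\label{sec:opt}

We show that the inequalities in Theorems \ref{thm:stab} and \ref{thm:HWY} can be reversed.

\subsection{The relative entropy}
Let $\delta=\delta^0(e^f)$, and translate so that $Hf(o)=-\delta$. By Jensen's inequality and (P2), $\int_Xe^{aHf}\dd\nu_a\geq e^{-a\delta}$. Thus
\[
1-\int_Xe^{aHf}\dd\nu_a\leq\min\Big\{1,\ a\inf_{x\in X}D(\mu_x\,\|\,e^f\mu)\Big\}\,.
\]

\subsection{The two-term remainder}
Since $K$ acts transitively on $\F$, we have $\int_K\Po u(kx)\dd k=\Po u(o)\,\Po1(x)$. Hence $\|\Po u\|_q\geq C_{p,q}|\Po u(o)|$. For $g\in G$, the map $u\mapsto P_{go}^{1/p}\,u(g^{-1}\,\cdot\,)$ is an isometry of $L^p(\F)$ that translates $\Po u$ by $g$. So the same bound holds with any point in place of $o$, that is,
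\[
C_{p,q}-\|\Po u\|_q\leq C_{p,q}\big(1-\|\Po u\|_\infty\big)\,.
\]
If $\|u\|_p=1$, then by \eqref{eq:bregman} the right side is comparable to the remainder in Theorem \ref{thm:HWY}.

\appendix

\section{The Poisson kernel}\label{sec:app}

The following facts are classical; see \cite{Fu,Hel} and, for Busemann functions, \cite{Eb}. Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be the Cartan decomposition, and let $G=NAK$ be an Iwasawa decomposition with $NA\subset Q$. Let $H_Q\in\mathfrak a$ be dual to the sum, with multiplicities, of the roots in the unipotent radical of $Q$. This vector lies in the closed positive Weyl chamber. The group $K$ is connected and acts transitively on $\F$, and
\begin{equation}\label{eq:iwasawa}
P_{kna\cdot o}(kQ)=e^{\langle H_Q,\log a\rangle}\qquad\text{for }k\in K,\ n\in N,\ a\in A\,.
\end{equation}

\begin{enumerate}
\item[(P1)] The kernel is positive and real analytic on $X\times\F$. By uniqueness, $g_*\mu_x=\mu_{gx}$, and therefore $P_{gx}(g\xi)=P_x(\xi)\,P_{go}(g\xi)$.

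\item[(P2)] Again by uniqueness, $\int_K\mu_{gkx}\dd k=\mu_{go}$. Hence $\int_KHf(gkx)\dd k=Hf(go)$. This mean value property implies that $x\mapsto P_x(\xi)$ and $Hf$ are harmonic.

\item[(P3)] By \eqref{eq:iwasawa}, $\beta_\xi(x)=-\log P_x(\xi)$ is $|H_Q|$ times the Busemann function of a geodesic ray. It is therefore convex, and $|\nabla\beta_\xi|^2=|H_Q|^2=\kappa$. Since $e^{-\beta_\xi}$ is harmonic, $\Delta\beta_\xi=\kappa$.

\item[(P4)] By \eqref{eq:iwasawa}, $\omega(kQ)=\operatorname{Ad}(k)H_Q$. These vectors span $\mathfrak p$. Indeed, $K$ acts irreducibly on the part of $\mathfrak p$ belonging to each simple factor of $G$, and $H_Q$ has a nonzero component in each part because $Q$ contains no simple factor.
\end{enumerate}

\end{document}
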